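\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\G}{{\cal G}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Lf}{{\cal L}}
\newcommand{\Sf}{{\cal S}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{\bf Gap Condition in All Flux Sectors and $S$-Duality of ${\cal N}=4$ Super Yang-Mills for $ADE$ Gauge Groups on $K3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every gauge group of type $D$ or $E$ we construct holomorphic partition functions on $K3$ which obey Montonen-Olive duality and the gap condition. Earlier constructions reached $E_7$, $E_8$ and one seventh of the $D$ series, and imposed the gap only at zero 't Hooft flux. Apart from the trivial connection, our functions have no term with instanton number below the rank in any flux sector. They are unique once the terms at this threshold are normalized. We also find when the full bound given by the dimension formula can hold in all sectors. Among $ADE$ groups of rank at most $5\cdot10^5$, this happens exactly for $SU(p)$ with $p$ prime, $E_7$ and $E_8$. The $E_7$ solution is given in closed form and has positive integer coefficients.
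\end{abstract}

\section{Introduction}

In this article we reconcile Montonen-Olive duality with the gap condition on $K3$ for all gauge groups of type $D$ and $E$. The new requirement is a gap in the sectors with non-zero 't Hooft flux. The tool is a lift of modular forms for $\Gamma_0(N)$, which is more flexible than the deformed Hecke operator used before.

Vafa and Witten \cite{VW} expressed the partition function of the twisted ${\cal N}=4$ theory through Euler numbers of instanton moduli spaces. They sharpened the duality of \cite{MO} to a modular transformation law for the functions $Z_v(\tau)$ with flux $v$. On $K3$ the dimension formula \cite{AHS} excludes irreducible instantons of small charge, so one expects a gap in the $q$-expansion. For $SU(N)$ the answer is known \cite{VW,MNVW,LL}, and it has since been derived in algebraic geometry \cite{TT,JK,JT}.

Much less is known for $D$ and $E$. Jinzenji and Sasaki \cite{JS} obtained functions with the correct duality but without gap. Sasaki \cite{S1} then introduced a deformed Hecke operator, and produced a gap at $v=0$ for $E_7$, $E_8$ and those $D_r$ with $r+1=2^{2+3M}\times(\mbox{odd})$. The even $D$ series, most of the odd $D$ series and $E_6$ were left open, and they remained open in \cite{S2,S3}. The duality law for a general center is written out by Wu \cite{Wu}. We know of no later solution.

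The problem posed in \cite{S1} has a second defect. The dimension formula holds for every flux, but it was used only for $v=0$. With this restriction the solution is far from unique. In fact the $D_r$ functions of \cite{S1} contain terms with $v\neq0$ and instanton number $k=3(r+1)/4$, whereas the dimension formula asks for
\begin{equation}
k\ge r+\frac rh . \label{bound}
\end{equation}
Here $r$ is the rank and $h>r$ is the Coxeter number.

We prove three results. Theorem 1 gives, for every $D,E$ group, explicit functions which satisfy the duality, the gap condition of \cite{S1}, and in addition $k\ge r$ for all $v\ne0$. This is within one unit of (\ref{bound}) for every rank. The functions are unique once the terms with $k=r$ are normalized. For $SU(p)$ and for $D_3=A_3$ the same conditions return the known answer.

Theorem 2 decides whether (\ref{bound}) itself can hold in all sectors. It can for $E_7$ and $E_8$, and it cannot for $E_6$. For $SU(N)$ it can if and only if $N$ is prime. For $D_r$ it is equivalent to the vanishing of one Fourier coefficient of each of two cusp forms of weight $14$, and we exclude this for $r\le5\cdot10^5$. The $E_7$ solution differs from that of \cite{S1}. For $v\ne0$ it is
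\begin{equation}
Z_v(\tau)=2^{14}\sum_{j\equiv v^2/2\ ({\rm mod}\ 2)}
\Bigl(\chi\bigl(K3^{[j+1]}\bigr)+2^{14}\chi\bigl(K3^{[4j+1]}\bigr)\Bigr)q^{j/2},
\end{equation}
where $K3^{[n]}$ is the Hilbert scheme of $n$ points.

Theorem 3 proves that the list of ranks observed in \cite{S1} is exactly the range of the deformed Hecke operator. A different construction was therefore necessary.

As in \cite{S1}, we assume holomorphy and determine the partition functions from their expected properties. We do not compute them from moduli spaces. Our methods are borrowed from the theory of modular forms. The lift from $\Gamma_0(N)$ is a case of the one in \cite{Bor1,Sch}, and for $D_{2n}$ it already appears in essence in \cite{JS}. The polynomials of Sec.3 are of the type used for canonical bases in \cite{DJ,GJ,HJ}. That cusp forms obstruct prescribed polar terms is explained in \cite{Bor2}, and has been applied in physics in \cite{MM,GGKMO}.

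The article is arranged as follows. Sec.2 reviews the duality and the gap condition and introduces the lift. Sec.3 constructs the $D,E$ partition functions and proves their uniqueness. Sec.4 treats the bound (\ref{bound}), and Sec.5 the deformed Hecke operator. Sec.6 lists what remains open. The sums over fluxes are evaluated in Appendix A.

\section{Review of Vafa-Witten Theory and Lift from $\Gamma_0(N)$}

Let $\G$ be a simply connected $ADE$ group of rank $r$, and put $m=r+1$. Its center $\Gamma$ is the weight lattice modulo the root lattice. It carries a non-degenerate pairing $(\lambda,\mu)\in\frac1N\Z/\Z$, where $N$ is the exponent of $\Gamma$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\G$&$A_{N-1}$&$D_{2n}$&$D_{2n+1}$&$E_6$&$E_7$&$E_8$\\ \hline
$\Gamma$&$\Z_N$&$\Z_2\times\Z_2$&$\Z_4$&$\Z_3$&$\Z_2$&$0$\\ \hline
$N$&$N$&$2$&$4$&$3$&$2$&$1$\\ \hline
$h$&$N$&$4n-2$&$4n$&$12$&$18$&$30$\\ \hline
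\end{tabular}
\end{center}
The fluxes form the group $V=H^2(K3,\Z)\otimes\Gamma$ of order $|\Gamma|^{22}$. The intersection form is even, so $V$ has the quadratic form
\begin{equation}
Q\Bigl(\sum_ix_i\otimes\lambda_i\Bigr)=\sum_i\frac{x_i^2}{2}(\lambda_i,\lambda_i)+\sum_{i<j}(x_i\cdot x_j)(\lambda_i,\lambda_j)\ \in\ \tfrac1N\Z/\Z. \label{Q}
\end{equation}
Its bilinear form is $(u,v)=Q(u+v)-Q(u)-Q(v)$. We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\Delta=\eta^{24}$.

\subsection{Vafa-Witten Conjecture and Gap Conditions}

Instantons with flux $v$ have instanton number $k\in\Z-Q(v)$, and contribute to the power $q^{k-m}$ of $Z_v$. On $K3$ the duality conjecture reads \cite{VW,Wu}
\begin{equation}
Z_v(\tau+1)=e(-Q(v))Z_v(\tau),\qquad
Z_v(-1/\tau)=\tau^{-12}(\Sf Z)_v(\tau), \label{mo}
\end{equation}
where $\Sf$ is the unitary Fourier transform
\begin{equation}
(\Sf Z)_v=|\Gamma|^{-11}\sum_{u\in V}e((u,v))Z_u .
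\end{equation}
We call $Z=(Z_v)_{v\in V}$ an \emph{admissible family} if it satisfies (\ref{mo}), is holomorphic on the upper half plane, and contains only finitely many negative powers of $q$. The duality does not fix the overall scale. We choose it so that the trivial connection contributes $q^{-m}$.

For any flux, the moduli space of irreducible ASD connections has dimension \cite{AHS}
\begin{equation}
4hk-4\dim\G=4h(k-r)-4r .
\end{equation}
This is non-negative exactly when (\ref{bound}) holds. For $v=0$ one obtains the \emph{gap condition} of \cite{S1},
\begin{equation}
Z_0=q^{-m}+O(1). \label{gap}
\end{equation}
We say that $Z$ has the \emph{complete gap} if (\ref{gap}) holds and
\begin{equation}
Z_v=O(q^{-1+r/h})\qquad\mbox{for all }v\neq0. \label{cgap}
\end{equation}

We will need the following forms of weight $-12$ for $SL(2,\Z)$. Write $1/\Delta=\sum_j\chi_jq^j$, so that $\chi_j=\chi(K3^{[j+1]})$ \cite{Got} and $\chi_j=0$ for $j<-1$. The Hecke images of $1/\Delta$ are, up to scale,
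\begin{equation}
F_n=\sum_{ad=n}d^{13}\sum_j\chi_{dj}\,q^{aj}=q^{-n}+O(1). \label{F}
\end{equation}

\subsection{Lift from $\Gamma_0(N)$ and $SU(N)$ Partition Functions}

For $\gamma\in SL(2,\Z)$ with bottom row $(c,d)$ put $(f|\gamma)(\tau)=(c\tau+d)^{12}f(\gamma\tau)$. Let $f$ be invariant under $\Gamma_0(N)$, with poles only at the cusps. Then $f_x:=f|\gamma$ depends only on the point $x=(c:d)$ of ${\bf P}^1(\Z_N)$, and $f_x|\gamma'=f_{x\gamma'}$. The generators act by $xT=(c:c+d)$ and $xS=(d:-c)$. To each $x$ we attach a function of unit norm on $V$,
\begin{equation}
\varphi_x(v)=\begin{cases}|cV|^{-1/2}\,e(cd\,Q(u))&\mbox{if }v=cu,\\ 0&\mbox{if }v\notin cV.\end{cases} \label{phi}
\end{equation}
Appendix A shows that this is well defined and that
\begin{equation}
\varphi_{xT}=e(Q)\,\varphi_x,\qquad \varphi_{xS}=\Sf\varphi_x. \label{perm}
\end{equation}

\begin{lem}
The family $(\Lf f)_v=\sum_x\varphi_x(v)f_x$ is admissible.
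\end{lem}
\begin{proof}
We have $(\Lf f)|\gamma=\sum_x\varphi_{x\gamma^{-1}}f_x$. Apply (\ref{perm}), noting that $xS^{-1}=xS$.
\end{proof}

Put $g=f|S$, and let $[g]_v$ be the part of its $q$-expansion with exponents in $\Z-Q(v)$. The points $(1:b)$ give $f_x=g(\tau+b)$, and the sum over $b$ projects onto $[g]_v$. Hence, for $N$ prime,
\begin{equation}
(\Lf f)_v=\delta_{v,0}f+N|\Gamma|^{-11}[g]_v . \label{Lp}
\end{equation}
This includes the center $\Z_2\times\Z_2$.

For $D_r$, let $\lambda_{\rm vec}\in\Gamma$ be the class of the vector representation and put $H=H^2(K3,\Z)\otimes\lambda_{\rm vec}$. These are the fluxes of $SO(2r)$ bundles. Since $(\lambda_{\rm vec},\lambda_{\rm vec})=0$ mod $1$ and $|H|^2=|V|$, the form $Q$ vanishes on $H$ and $H^\perp=H$. So the characteristic function $\one_H$ satisfies $\Sf\one_H=\one_H$, and $\one_H/\Delta$ is admissible.

For odd $r$ we have $H=2V$. Define $\epsilon(2u)=e(2Q(u))=\pm1$ on $H$, and $\epsilon=0$ elsewhere. The additional point $(2:1)$ then gives
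\begin{equation}
(\Lf f)_v=\delta_{v,0}f+2^{-11}\epsilon(v)f_{(2:1)}+2^{-20}[g]_v . \label{L4}
\end{equation}

The deformed Hecke operator of \cite{S1} acts on a form $\psi$ of weight $-12$ for $SL(2,\Z)$ by
\begin{equation}
T_N^{\prime(v)}\psi=\frac1{N^2}\sum_{ad=N}\ \sum_{b=0}^{d-1}\delta_{dv,0}\;e\Bigl(-\frac{b\,(v/a)^2}{2d}\Bigr)\,d\,\psi\Bigl(\frac{a\tau+b}{d}\Bigr). \label{dho}
\end{equation}
The $SU(N)$ partition function is $T_N^{\prime(v)}(1/\Delta)$. To compare with $\Lf$, take $f=\psi(N\tau)$. Then $g=N^{12}\psi(\tau/N)$, and for $N=4$ also $f_{(2:1)}=2^{12}\psi(\tau+\frac12)$. Since $Q(v)=-v^2/2N$ for $SU(N)$, we find
\begin{equation}
N^2T'_N\psi=\Lf f\quad(N\mbox{ prime}),\qquad 16\,T_4'\psi=\Lf f+2\cdot\one_H\psi. \label{comp}
\end{equation}
Thus \cite{S1} uses only the forms $f=\psi(N\tau)$.

The lift also shows that (\ref{gap}) alone is too weak. For any $\G$, a multiple of $\Lf F_m=(\sum_x\varphi_x)F_m$ satisfies (\ref{gap}). If $\Gamma\ne0$, however, it contains terms with $k=0$ and $v\ne0$, and $K3$ has no such flat connections. A meaningful solution must control all sectors.

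\section{$D,E$ Partition Functions on $K3$ with Gap in All Flux Sectors}

Let $\kappa(v)$ denote the coefficient of $q^{-1}$ in $Z_v$. It is the contribution of $k=r$, and it vanishes unless $Q(v)=0$.

\begin{thm}
Let $\G$ be $D_r$ $(r\ge3)$, $E_6$, $E_7$ or $E_8$. There is exactly one admissible family with the following properties.
\begin{itemize}
\item[(i)] $Z_0=q^{-(r+1)}+O(1)$.
\item[(ii)] $Z_v=O(q^{-1})$ for every $v\ne0$.
\item[(iii)] For $D_r$, $\kappa(v)=0$ when $v\notin H$. For $E_6$ and $E_7$, $\kappa(v)$ is the same for all $v\ne0$ with $Q(v)=0$.
\end{itemize}
It is $F_9$ for $E_8$, and is given by (\ref{ZE}), (\ref{ZDe}) and (\ref{ZDo}) in the other cases.
\end{thm}

For $E_6$ and $E_7$, condition (iii) follows from the usual assumption that $Z_v$ depends only on the orbit of $v$ under diffeomorphisms \cite{VW,JS}. For $D_r$ it is a normalization, which we choose because the known $D_3=A_3$ answer obeys it. The formulas show that the solutions have rational coefficients and are invariant under all isometries of $H^2(K3,\Z)$.

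\subsection{Polynomials in the Hauptmodul}

For $N=2,3,4$ the curve $X_0(N)$ has genus zero, with coordinate
\begin{equation}
t=t_N=\Bigl(\frac{\eta(\tau)}{\eta(N\tau)}\Bigr)^{24/(N-1)}=q^{-1}-\frac{24}{N-1}+\cdots .
\end{equation}
Its only pole is at $\infty$ and its only zero is at the cusp $0$. The transformation law of $\eta$ gives
\begin{equation}
t(-1/\tau)=\frac{M}{t(\tau/N)}=Mq^{1/N}+\cdots,\qquad M=N^{12/(N-1)}. \label{tS}
\end{equation}
The curve $X_0(4)$ has a third cusp $\frac12$, of width one, which corresponds to $x=(2:1)$. On this curve $t_2$ has simple poles at $\infty$ and $\frac12$ and a double zero at $0$. Comparing constant terms at $\infty$, we get
\begin{equation}
t_2=\frac{t_4^2}{t_4+16},\qquad t_4(\tfrac12)=-16. \label{t24}
\end{equation}
We also need the holomorphic form of weight two
\begin{equation}
W=W_N=-q\frac{d}{dq}\log t=1+\frac{24}{N-1}\sum_{n\ge1}\Bigl(\sum_{d|n,\ N\nmid d}d\Bigr)q^n .
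\end{equation}

Expand $q^{-m}\Delta=\sum_{j\le m-1}p_jt^j$ in the local parameter $1/t$. Multiplying by $-t^{-j-1}dt$ and taking the residue at $q=0$ gives
\begin{equation}
p_j=\mbox{coefficient of }q^m\mbox{ in }\Delta\,W\,t^{-j}. \label{pj}
\end{equation}
These are integers. Define $P(t)=\sum_{j=0}^{m-1}p_jt^j$. Then $P(t)=q^{-m}\Delta+O(q)$. For a constant $s$, the form $f=(P(t)-s)/\Delta$ therefore has the expansions
\begin{align}
f&=q^{-m}-s\,q^{-1}+O(1), \label{f1}\\
g&=\frac{P\bigl(M/t(\tau/N)\bigr)-s}{\Delta}=(p_0-s)q^{-1}+Mp_1q^{-1+1/N}+\cdots, \label{f2}\\
f_{(2:1)}&=(P(-16)-s)q^{-1}+O(1)\qquad(N=4). \label{f3}
\end{align}
Hence $\Lf f$ satisfies (ii), and it satisfies (i) up to a multiple of $q^{-1}$. It remains to adjust the $q^{-1}$ terms.

\subsection{$E_{6,7,8}$ Partition Functions}

For $E_8$ there is no flux, and we take $Z=F_9$ as in \cite{S1}. For $E_6$ and $E_7$ we put
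\begin{equation}
Z=\Lf\Bigl(\frac{P(t)-s}{\Delta}\Bigr),\qquad s=\frac{p_0}{N^{10}+1}. \label{ZE}
\end{equation}
By (\ref{Lp}), $\kappa(0)=-s+N^{-10}(p_0-s)=0$. For $v\ne0$ with $Q(v)=0$ we get $\kappa(v)=N^{-10}(p_0-s)=s$. This proves (i)--(iii).

Formula (\ref{pj}) gives
\begin{align}
P_{E_6}&=t^6+48t^5+648t^4+2008t^3-204t^2-3456t+86372,\\
P_{E_7}&=t^7+144t^6+6960t^5+127488t^4+700416t^3+393216t^2+4096t .
\end{align}
Only the constant term of $P_{E_6}$ will enter a proof. From the first seven coefficients of $\Delta$ it is
\begin{equation}
-16744+12\,(-6048+3\cdot4830-1472+7\cdot252-6\cdot24+3)=86372. \label{e6}
\end{equation}

\subsection{$D_{2n}$ Partition Functions}

Here $N=2$ and $|\Gamma|=4$. We put
\begin{equation}
Z=\Lf\Bigl(\frac{P(t)-p_0}{\Delta}\Bigr)+p_0\,\frac{\one_H}{\Delta}. \label{ZDe}
\end{equation}
By (\ref{f2}), $g$ has no $q^{-1}$ term. At $v=0$ the second summand cancels the $q^{-1}$ term of (\ref{f1}). So $\kappa=p_0$ on $H\setminus\{0\}$ and $\kappa=0$ elsewhere, and (i)--(iii) hold. The first examples are
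\begin{align}
P_{D_4}&=t^4+72t^3+876t^2-480t-26730,\\
P_{D_6}&=t^6+120t^5+4356t^4+47392t^3+69282t^2+3888t-184600 .
\end{align}
For $D_4$, triality gives three choices of $\lambda_{\rm vec}$. The average of the three solutions is triality invariant and still satisfies (i) and (ii).

\subsection{$D_{2n+1}$ Partition Functions}

Here $N=4$. With $\rho=2^{-11}(P(-16)-p_0)$ we put
\begin{equation}
Z=\Lf\Bigl(\frac{P(t)-p_0}{\Delta}\Bigr)+(p_0-\rho)\,\frac{\one_H}{\Delta}. \label{ZDo}
\end{equation}
Insert (\ref{f1})--(\ref{f3}) into (\ref{L4}). We find $\kappa(0)=-p_0+\rho+(p_0-\rho)=0$ and $\kappa=0$ outside $H$, so (i)--(iii) hold. The remaining values are
\begin{equation}
\kappa(v)=p_0+(\epsilon(v)-1)\rho\qquad(v\in H\setminus\{0\}). \label{kap}
\end{equation}
The first examples are
\begin{equation}
P_{D_3}=t^3,\qquad P_{D_5}=t^5+16t^4+24t^3-300t+4800 .
\end{equation}
For $D_3$ we have $t^3/\Delta=1/\Delta(4\tau)$ and $\rho=-2$. By (\ref{comp}), the family (\ref{ZDo}) is then $16\,T_4'(1/\Delta)$, which is the $SU(4)$ partition function in our normalization.

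\subsection{Uniqueness}

\begin{lem}
If $Y$ is admissible and $Y_v=O(q^{-1})$ for all $v$, then $Y_v=I(v)/\Delta$ with constants $I(v)$ satisfying $\Sf I=I$.
\end{lem}
\begin{proof}
The matrices in (\ref{mo}) are unitary, so $\sum_v|\Delta Y_v|^2$ is invariant under $SL(2,\Z)$. It extends continuously to the cusp, and hence attains a maximum. Near a maximum it is a sum of squared moduli of holomorphic functions of $\tau$, or of $q^{1/N}$ if the maximum is at the cusp. By the maximum principle each $\Delta Y_v$ is constant. The second equation of (\ref{mo}) gives $\Sf I=I$.
\end{proof}

Two families satisfying (i)--(iii) thus differ by $I/\Delta$, where $\Sf I=I$ and $I(0)=0$. For $E_8$ this already means $I=0$.

For $D_r$, the function $I$ is supported on $H$. Its Fourier transform is then invariant under translation by $H^\perp=H$. So $I=\Sf I$ is constant on $H$, and $I(0)=0$ forces $I=0$.

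For $E_6$ and $E_7$, the function $I$ is constant on the set $\{v\ne0,\ Q(v)=0\}$ and zero elsewhere. Since $\sum_vI(v)=|\Gamma|^{11}(\Sf I)(0)=0$, again $I=0$. This completes the proof of Theorem 1.

The last argument applies to any center of prime order. Hence the same three conditions characterize the Vafa-Witten formula for $SU(p)$.

\section{Cusp Forms and Condition for the Complete Gap}

The space of cusp forms of weight $14$ for $\Gamma_0(2)$ has dimension two \cite{DS}. A basis is
\begin{align}
A&=\Delta W_2=\sum\alpha(n)q^n=q-300q^3+4096q^4+\cdots,\\
B&=\Delta W_2/t_2=\sum\beta(n)q^n=q^2+24q^3-480q^5+\cdots .
\end{align}

\begin{thm}
An admissible family with the complete gap is unique when it exists. Its existence is decided as follows.
\begin{itemize}
\item[(a)] It exists for $E_7$ and $E_8$, and its non-zero coefficients are positive integers.
\item[(b)] It does not exist for $E_6$.
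\item[(c)] It exists for $SU(N)$ if and only if $N$ is prime.
\item[(d)] It exists for $D_r$ if and only if $\alpha(m')=\beta(m')=0$, where $m'$ is the odd part of $r+1$. This requires $2^8\cdot43\cdot127$ to divide the divisor sum $\sigma_1(m')$, and it fails for all $3\le r\le5\cdot10^5$.
\end{itemize}
\end{thm}

The complete gap implies $\kappa=0$, so uniqueness follows from Lemma 2. For $D$ and $E$ it also implies (i)--(iii), so the only candidate is the family of Theorem 1. We treat the four cases in turn.

\paragraph{a) $E_7$ and $E_8$}~\\
For $E_8$ the claim follows from (\ref{F}). For $E_7$ consider the form for $\Gamma_0(2)$
\begin{equation}
f=F_4(2\tau)+2^{12}F_1(2\tau)-2^{12}F_2(\tau).
\end{equation}
Its transform is $g=2^{12}F_4(\tau/2)+2^{24}F_1(\tau/2)-2^{12}F_2(\tau)$. By (\ref{F}),
\[
F_4(\tau/2)-F_2(\tau)=2^{26}\sum_j\chi_{4j}q^{j/2},
\]
and so $g=2^{24}\sum_j(\chi_j+2^{14}\chi_{4j})q^{j/2}$. Expanding $f$ in the same way and using (\ref{Lp}), we obtain for $Z=\Lf f$
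\begin{align}
Z_v&=2^{14}\sum_{j\equiv2Q(v)\ ({\rm mod}\ 2)}(\chi_j+2^{14}\chi_{4j})\,q^{j/2}\qquad(v\ne0),\\
Z_0&=\sum_j\Bigl[\chi_jq^{8j}+2^{13}\chi_{2j}q^{4j}+\Bigl(\bigl(2^{14}+(-1)^j2^{25}\bigr)\chi_{2j}+2^{28}\chi_{8j}\Bigr)q^j\Bigr].
\end{align}
The only negative powers are $q^{-8}$ in $Z_0$ and $q^{-1/2}$ in the sectors with $Q(v)=\frac12$. Since $-\frac12>-1+\frac7{18}$, the gap is complete. The coefficients are positive because $\chi_{8j}\ge\chi_{2j}>0$ for $j\ge0$. By Theorem 1 this family equals (\ref{ZE}).

\paragraph{b) $E_6$}~\\
By (\ref{ZE}) and (\ref{e6}), the only candidate has $\kappa(v)=86372/(3^{10}+1)\ne0$ for $v\neq0$ with $Q(v)=0$. So the complete gap is impossible, and even $k>r$ cannot hold in all sectors.

\paragraph{c) $SU(N)$}~\\
Condition (\ref{cgap}) reads $Z_v=O(q^{-1/N})$. For prime $N$, the family $\Lf(1/\Delta(N\tau))$ has the complete gap by (\ref{Lp}).

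Conversely, let $Z$ have the complete gap. We first extract a scalar form from it. For $x=(c:d)$ put $n(x)=N/\gcd(c,N)$, and write $\infty=(0:1)$. If $\gamma$ has bottom row $x$, then
\begin{equation}
\begin{pmatrix}N&0\\0&1\end{pmatrix}\gamma\ \in\ SL(2,\Z)\begin{pmatrix}N/n&b\\0&n\end{pmatrix},\qquad n=n(x), \label{herm}
\end{equation}
and $n$ together with $b$ mod $n$ determines $x$. So at most $n$ points have $n(x)=n$.

Consider the Gram matrix $K_{xy}=\sum_v\overline{\varphi_x(v)}\varphi_y(v)$. By (\ref{perm}), $K_{x\gamma,y\gamma}=K_{xy}$, so all rows are permutations of the row $K_{\infty,y}=n(y)^{-11}$. The diagonal entries are $1$, and the other entries of a row add up to at most $\sum_{n\ge2}n^{-10}<1$. Hence $K$ is invertible. Put
\begin{equation}
\Phi_x=\sum_y(K^{-1})_{xy}\sum_v\overline{\varphi_y(v)}\,Z_v .
\end{equation}
Equations (\ref{mo}) and (\ref{perm}) give $\Phi_x|\gamma=\Phi_{x\gamma}$. Since $Z=\varphi_\infty q^{-N}+O(q^{-1/N})$, we have
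\[
\Phi_x=\delta_{x,\infty}\,q^{-N}+O(q^{-1/N}).
\]

By (\ref{herm}), the expansion of $\Delta(N\tau)$ at $x$ starts with $q^{N/n(x)^2}$. So $\Phi_\infty(\tau)\Delta(N\tau)$ is holomorphic on the compact curve $X_0(N)$, and hence constant. It equals $1$ at $\infty$, and it vanishes at every cusp with $1<n(x)<N$. No such cusp can exist, so $N$ is prime.

\paragraph{d) $D_r$}~\\
We first show that the complete gap is equivalent to $\alpha(m)=\beta(m)=0$. The operator $\sum a_nq^n\mapsto\sum a_{2n}q^n$ preserves the span of $A$ and $B$. Comparing the first two coefficients gives
\begin{equation}
\alpha(2n)=4096\,\beta(n),\qquad\beta(2n)=\alpha(n). \label{U2}
\end{equation}
So the condition $\alpha(m)=\beta(m)=0$ depends only on the odd part $m'$ of $m$. Note also that $-1+r/h>-\frac12$, so (\ref{cgap}) excludes all powers up to and including $q^{-1/2}$.

Let $r$ be even. By (\ref{pj}), $p_0=\alpha(m)$ and $p_1=\beta(m)$. For $v\ne0$ the polar terms of (\ref{ZDe}) are $p_0q^{-1}$ when $v\in H$, and $2^{-9}p_1q^{-1/2}$ when $Q(v)=\frac12$. This gives the equivalence.

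Let $r$ be odd, and suppose that (\ref{ZDo}) has the complete gap. All values of $Q$ occur on $V$, and both signs of $\epsilon$ occur on $H\setminus\{0\}$ (Appendix A). So (\ref{kap}) gives $p_0=P(-16)=0$. The absence of $q^{-3/4}$ and $q^{-1/2}$ in (\ref{f2}) gives $p_1=p_2=0$. On the other hand, the logarithmic derivative of (\ref{t24}) yields
\begin{equation}
A=\Delta W_4\Bigl(2-\frac{t_4}{t_4+16}\Bigr),\qquad B=\Delta W_4\Bigl(\frac1{t_4}+\frac{32}{t_4^2}\Bigr).
\end{equation}
Expanding in $1/t_4$ and using (\ref{pj}), we get
\[
\alpha(m)=2p_0-P(-16)=0,\qquad\beta(m)=p_1+32p_2=0.
\]

Conversely, let $r$ be odd and $\alpha(m)=\beta(m)=0$. By (\ref{U2}) the same holds at $m/2$. So the polynomial $\tilde P$ of Sec.3.1 for level $2$ and pole order $m/2$ is divisible by $t_2^2$. Then $\tilde f=\tilde P(t_2)/\Delta=q^{-m/2}+O(1)$ is regular at the cusp $0$ of $\Gamma_0(2)$. The form $f(\tau)=\tilde f(2\tau)$ for $\Gamma_0(4)$ is regular at $0$ and $\frac12$, because doubling sends both to cusps equivalent to $0$. Thus $(\Lf f)_v=\delta_{v,0}q^{-m}+O(1)$, which has the complete gap.

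We turn to the divisibility. The form $C=\Delta W_2/t_2^2=q^3+\cdots$ is holomorphic at both cusps and has integer coefficients. Together with $A$ and $B$ it spans the three-dimensional space of weight $14$ forms for $\Gamma_0(2)$ which vanish at $\infty$. This space contains the Eisenstein series below, and comparing three coefficients gives
\begin{equation}
\sum_{n\ge1}\bigl(\sigma_{13}(n)-\sigma_{13}(n/2)\bigr)q^n=A+2^{13}B+1398016\,C .
\end{equation}
Here $\sigma_{13}(n/2)=0$ for odd $n$, and
\[
1398016=1+3^{13}+300-24\cdot2^{13}=2^8\cdot43\cdot127 .
\]
So $\alpha(m')=\beta(m')=0$ implies that $1398016$ divides $\sigma_{13}(m')$.

We may replace $\sigma_{13}$ by $\sigma_1$, as one checks on each odd prime power $p^j$. For $\ell=43,127$ the map $x\mapsto x^{13}$ is an automorphism of the unit group mod $\ell$. Summing the geometric series shows that $\ell$ divides $\sigma_{13}(p^j)$ exactly when it divides $\sigma_1(p^j)$; if $p\equiv0,1$ mod $\ell$ the two sums are simply congruent. For the prime $2$, put $R(x)=1+x+\cdots+x^{12}$. Then $\sigma_{13}(p^j)/\sigma_1(p^j)=R(p^{j+1})/R(p)$ is a ratio of odd numbers.

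Finally, an odd number $m'\le500001$ has at most six distinct prime factors. Therefore
\begin{equation}
\sigma_1(m')<\frac32\cdot\frac54\cdot\frac76\cdot\frac{11}{10}\cdot\frac{13}{12}\cdot\frac{17}{16}\,m'<2.77\,m'<1398016 .
\end{equation}
This completes the proof of Theorem 2.

\section{Range of the Deformed Hecke Operator}

In \cite{S1} the ranks for which (\ref{dho}) produces a gap were inferred from examples and from an analogy with ordinary Hecke operators. We now prove that this list is exact.

\begin{thm}
Let $\psi$ range over the polynomials in the $j$-function divided by $\Delta$. The equation $16\,T_4^{\prime(0)}\psi=q^{-m}+O(1)$ is solvable if and only if $m=2^\nu m'$ with $m'$ odd and $\nu\equiv2$ mod $3$. The equation $9\,T_3^{\prime(0)}\psi=q^{-7}+O(1)$ for $E_6$ has no solution.
\end{thm}
\begin{proof}
The pole order of $T_N^{\prime(0)}\psi$ is $N$ times that of $\psi$. This settles $E_6$, and for $N=4$ it forces $4|m$.

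Write $\psi=\sum_{n\ge1}\psi_nq^{-n}+O(1)$, and put $\psi_n=0$ for non-integral $n$. By (\ref{F}), every finite sequence $\psi_n$ occurs. The coefficient of $q^{-n}$ in $16\,T_4^{\prime(0)}\psi$ is
\begin{equation}
\psi_{n/4}+4\psi_n+16\psi_{4n}\quad(n\mbox{ even}),\qquad16\psi_{4n}\quad(n\mbox{ odd}).
\end{equation}
Only indices whose ratio is a power of $4$ are coupled. The chains not containing $m$ are solved by zero, so it suffices to consider $y_i=\psi_{m/4^i}$.

We must have $y_0=0$ and $y_1=1$. Each even integer $n=m/4^i$ with $i\ge1$ imposes $y_{i+1}=-4y_i-16y_{i-1}$. This recursion gives $y_i=0,\ 4^{i-1},\ -4^{i-1}$ for $i\equiv0,1,2$ mod $3$. If $\nu$ is odd, the last equation is at $n=2m'$ and demands $y_{(\nu+1)/2}=0$. If $\nu$ is even, it is at $n=m'$ and demands $y_{\nu/2-1}=0$. These conditions say $\nu\equiv5$ and $\nu\equiv2$ mod $6$ respectively.
\end{proof}

The allowed ranks have density $\frac18+\frac1{64}+\cdots=\frac17$. Even for these ranks the operator leaves low terms in the flux sectors. Take $v\in H\setminus\{0\}$ with $\epsilon(v)=(-1)^{m/4}$. Then the $d=2$ terms of (\ref{dho}) give $16\,T_4^{\prime(v)}\psi=4q^{-m/4}+\cdots$. This has $k=3(r+1)/4$, which is less than $r$ for all $r>3$. For $E_7$, the leading term $q^{-4}$ of $\psi$ gives $q^{-2}$ in the sectors with $v\ne0$ and $Q(v)=0$, that is $k=6<r$. So Theorem 1 improves on \cite{S1} for every $D,E$ group except $D_3$ and $E_8$, where the two results agree.

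\section{Conclusion and Discussion}

We constructed holomorphic solutions of Montonen-Olive duality with gap for all $D$ and $E$ groups. Together with the known $SU(N)$ formula, this covers the whole $ADE$ series and answers the first problem left open in \cite{S1}. The $D,E$ solutions satisfy $k\ge r$ in every non-zero flux sector, and this fixes them up to the normalization of the $k=r$ terms. The bound (\ref{bound}) holds in all sectors for $SU(p)$, $E_7$ and $E_8$, and for no other $ADE$ group of rank at most $5\cdot10^5$.

Two problems remain. The first is arithmetic. Theorem 2(d) is an exact criterion for every $r$, but we have not decided it for $r>5\cdot10^5$. It asks whether the two newforms $A\pm64B$ can have a vanishing coefficient at the same index. This is a question of the same kind as Lehmer's \cite{Leh}.

The second is geometric. We have not shown that our functions count instantons. By Theorem 2, a holomorphic partition function for $E_6$, or for $D_r$ in the above range, which obeys (\ref{mo}) and starts with $q^{-(r+1)}$ must contain further terms of negative expected dimension. Such terms already occur in the known $SU(4)$ answer, and it is natural to attribute them to reducible connections. Our solutions confine them to $r\le k<r+r/h$, but only a computation on moduli spaces can tell whether the gauge theory does the same. For $E_7$ there is a direct test. If no non-trivial connection below the bound (\ref{bound}) contributes, then holomorphy and duality force the formulas of Sec.4, up to one overall constant.

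\appendix
\section{Flux Sums}

We prove that (\ref{phi}) is well defined and satisfies (\ref{perm}). Write $V[n]$ and $\Gamma[n]$ for the subgroups killed by $n$.

Over the $p$-adic integers, an even unimodular lattice is determined by its rank and its determinant modulo squares \cite{CS}. So $H^2(K3,\Z)$ with the form $x^2/2$ is isomorphic modulo $N$ to eleven hyperbolic planes. This is the replacement used in \cite{VW,JS}. By (\ref{Q}) we may therefore identify
\begin{equation}
V=(\Gamma\oplus\Gamma)^{11},\qquad Q=\sum_{i=1}^{11}(\lambda_i,\mu_i).
\end{equation}
In these coordinates $Q$ takes every value in $\frac1N\Z/\Z$ on elements of order $N$. For $\Gamma=\Z_4$ this also shows that $\epsilon$ takes both signs on $H\setminus\{0\}$. Moreover $nQ$ vanishes on $V[n]$, and
\begin{equation}
\sum_{u\in V}e(nQ(u))=\bigl(|\Gamma|\,|\Gamma[n]|\bigr)^{11}=\bigl(|V|\,|V[n]|\bigr)^{1/2}. \label{gauss}
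\end{equation}

Since $cQ$ vanishes on $V[c]$, the phase $e(cd\,Q(u))$ depends only on $cu$. Multiplying $(c,d)$ by a unit mod $N$ is compensated by rescaling $u$. So $\varphi_x$ is well defined. Replacing $d$ by $c+d$ multiplies $\varphi_x(cu)$ by $e(c^2Q(u))=e(Q(cu))$, which is the first equation of (\ref{perm}).

For the second equation, take $c,d$ coprime and use $|cV|\,|V[c]|=|V|$ to write
\begin{equation}
(\Sf\varphi_x)(v)=|V|^{-1}|V[c]|^{-1/2}\sum_{u\in V}e\bigl(cd\,Q(u)+c\,(u,v)\bigr).
\end{equation}
Shifting $u$ by $w\in V[d]$ multiplies the sum by $e((cw,v))$. As $c$ is invertible on $V[d]$, the sum vanishes unless $v\in V[d]^\perp=dV$. For $v=dw$ the argument of $e$ is $cd\,Q(u+w)-cd\,Q(w)$. We apply (\ref{gauss}) with $V[cd]=V[c]\oplus V[d]$ and obtain
\begin{equation}
(\Sf\varphi_x)(dw)=|V|^{-1/2}|V[d]|^{1/2}\,e(-cd\,Q(w))=\varphi_{(d:-c)}(dw).
\end{equation}

\end{document}
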